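\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}

\title{Energy monotonicity for maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which simple Hermitian Lie groups the Dai--Li monotonicity conjecture holds for the equivariant minimal surfaces of maximal representations. In real rank at most two, the induced metric is pointwise nondecreasing along the $\C^*$-flow. In every real rank $n\ge3$ this fails, on every compact Riemann surface of genus at least two. Thus the conjecture is false inside higher Teichm\"uller spaces, along rays of discrete and faithful representations. For $\Sp(2n,\R)$ with $n$ odd, the energy density at a point can drop by a factor greater than $n/3$. In genus at least three, the conjecture fails in every maximal component of $\Sp(2n,\R)$, $n\ge3$, that is not a Hitchin component. The main tool is a sharp Schwarz lemma for Toda systems with zeros.
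\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\ge2$ and a real semisimple Lie group $G$. By non-abelian Hodge theory \cite{Hitchin1987,Donaldson,Corlette,Simpson1988,GGMHK}, a polystable $G$-Higgs bundle $(E,\Phi)$ determines a representation of $\pi_1(X)$ into $G$ and an equivariant harmonic map $f$ from $\widetilde X$ to the symmetric space of $G$. We denote the \textbf{energy density} of $f$ by $e_{(E,\Phi)}$, and put
\[
 e_t:=e_{(E,t\Phi)},\qquad t>0.
\]
We call $(E,\Phi)$ \textbf{conformal} if the Hopf differential of $f$ vanishes. In that case $f$ is a branched minimal surface, and the energy density is the conformal factor of its induced metric. Nilpotent Higgs bundles are conformal.

The integral of $e_t$ increases strictly with $t$ unless $(E,\Phi)$ is fixed by the $\C^*$-action \cite{Hitchin1987,Hitchin1992}. The \textbf{monotonicity conjecture} of Dai and Li asserts that $e_t$ is nondecreasing at every point of $X$; see \cite{DaiLi,LiSurvey}. They proved this for cyclic Higgs bundles. Their result covers the minimal surfaces in the Hitchin and Gothen components of $\Sp(4,\R)$. Sagman and To\v{s}i\'c extended it to Coxeter cyclic $G$-Higgs bundles \cite{SagmanTosic}. Recently Hu \cite{Hu} proved the conjecture for $\mathrm{SL}(2,\C)$ and disproved it for $\mathrm{SL}(n,\C)$, $n\ge3$.

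Hu's counterexamples converge, as $t\to\infty$, to a Higgs bundle whose Higgs field vanishes at a point. This cannot happen in a higher Teichm\"uller space, where the Higgs field has no zeros. These spaces supply the main applications in \cite{DaiLi} and the domination theorem of Li \cite{LiHarmonic}, so it is natural to ask whether the conjecture survives there.

We answer this question for the minimal surfaces of maximal representations. Recall that if $G$ is of Hermitian type, a representation or a $G$-Higgs bundle is \textbf{maximal} when its Toledo invariant takes the largest possible value. Maximal representations form a union of components of the character variety, and they are discrete and faithful \cite{BIW}. Maximality is preserved by the $\C^*$-action.

\begin{theorem}\label{thm:main}
Let $G$ be the identity component of the isometry group of an irreducible Hermitian symmetric space of noncompact type and rank $n$. Let $X$ be any compact Riemann surface of genus $g\ge2$.
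\begin{enumerate}
\item Suppose $n\le2$. For every conformal maximal polystable $G$-Higgs bundle and all $0<t<t'$, either $e_t<e_{t'}$ everywhere on $X$, or $e_t\equiv e_{t'}$.
\item Suppose $n\ge3$. There are a nilpotent maximal polystable $G$-Higgs bundle and a point $p\in X$ such that
\begin{equation}\label{eq:drop}
 \lim_{t\to\infty}e_t(p)<\lim_{t\to0}e_t(p).
\end{equation}
\end{enumerate}
\end{theorem}

Part (ii) requires an upper bound for the energy density at a point where only part of the Higgs field vanishes. A \textbf{chain} is a Higgs bundle $L_1\oplus\dots\oplus L_N$, a sum of line bundles, whose Higgs field consists of nonzero maps $\gamma_k:L_k\to L_{k+1}\otimes K$, where $K$ is the canonical bundle of $X$. We normalize the energy density of Higgs vector bundles so that the uniformizing chain $K^{1/2}\to K^{-1/2}$ has $e\equiv1$.

\begin{proposition}[Energy estimate at a zero]\label{prop:zero}
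Consider a stable chain of degree zero and length $2n\ge4$. If $\gamma_2,\gamma_4,\dots,\gamma_{2n-2}$ all vanish at $p$ to order at least $m\ge1$, then
\[
 e(p)<n^{1+4/(m+2)}.
\]
\end{proposition}

Without zeros, the energy density would be $\binom{2n+1}{3}$, which is cubic in $n$. So a double zero of every second map already lowers the order of growth, independently of the surface. The proof compares Hitchin's equation with an explicit complete solution of the Toda system on the disc. We apply the estimate to rays which start at a sum of two Fuchsian bundles and end at a chain with zeros.

For the symplectic groups this gives more than Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:symplectic}
Let $X$ be any compact Riemann surface of genus $g\ge2$, and let $n\ge3$.
\begin{enumerate}
\item If $n$ is odd and $p$ is a Weierstrass point, there is a stable nilpotent maximal $\Sp(2n,\R)$-Higgs bundle with
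\[
 \lim_{t\to0}e_t\equiv\frac{n(n^2+2)}{3},
 \qquad
 \lim_{t\to\infty}e_t(p)<n^{1+4/(g+2)}\le n^2 .
\]
\item If $g\ge3$, every component of the moduli space of maximal $\Sp(2n,\R)$-Higgs bundles, other than the Hitchin components, contains a nilpotent Higgs bundle satisfying \eqref{eq:drop} at some point.
\end{enumerate}
\end{theorem}

By (i), monotonicity does not even hold up to a constant factor independent of the rank. The same examples show that Li's weaker conjecture \cite[Conjecture~10.3]{LiSurvey}, which compares $e_1$ with the limit at $t=0$, is false for maximal representations; see Section~\ref{sec:Li}.

We do not decide the conjecture for non-cyclic Higgs bundles in the Hitchin components, nor for non-conformal maximal Higgs bundles in real rank two. For $\Sp(2n,\R)$ with $n\ge3$ and $g\ge3$, Theorem~\ref{thm:symplectic}(ii) leaves the Hitchin components as the only maximal components on which it can hold.

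The shape of our Higgs fields, a chain together with some longer maps, is adapted from \cite[\S5]{Hu}. So are the stability and scaling arguments in Section~\ref{sec:failure}. The new ingredient is Proposition~\ref{prop:zero}, which replaces the vanishing of the Higgs field. In rank two we rely on the description of maximal Higgs bundles by Collier, Tholozan and Toulisse \cite{CTT}. These bundles are cyclic, but one of the summands has arbitrary rank, so the scalar maximum principle of \cite{DaiLi} does not apply to them directly.

Section~\ref{sec:conventions} fixes conventions, and Section~\ref{sec:ranktwo} proves Theorem~\ref{thm:main}(i). Section~\ref{sec:schwarz} proves Proposition~\ref{prop:zero}. Section~\ref{sec:failure} proves Theorem~\ref{thm:symplectic} and Theorem~\ref{thm:main}(ii).

\section{Conventions and the harmonic metric}\label{sec:conventions}

In a holomorphic coordinate $z=x_1+ix_2$ we write $\Delta=\partial_z\partial_{\bar z}$, and integrals are taken with respect to $dx_1\,dx_2$. Let $\lambda|dz|^2$ be the hyperbolic metric of $X$, normalized by $\Delta\log\lambda=2\lambda$. Then $\int_X\lambda=\pi(g-1)$, and $\lambda=(1-|z|^2)^{-2}$ on the universal cover $\D$.

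For a Hermitian metric $h$ on a holomorphic bundle $E$, put $R_h=-\partial_{\bar z}(h^{-1}\partial_zh)$, so that $\pi\deg E=\int_X\tr R_h$. If $\Phi=A\,dz$, then Hitchin's equation and the energy density are
\begin{equation}\label{eq:Hitchin}
 R_h=A^\star A-AA^\star,\qquad e=\lambda^{-1}\tr(AA^\star).
\end{equation}
A polystable Higgs bundle of degree zero has a solution $h$, called a harmonic metric. The function $e$ does not depend on the choice of $h$. It is additive under direct sums and compatible with unramified covers of $X$. Up to a constant factor, it is the energy density of the harmonic map.

The harmonic metric of a stable chain of degree zero is diagonal, by uniqueness. Write it as $\operatorname{diag}(h_1,\dots,h_N)$ and set
\[
 \eps_k=|\gamma_k|^2h_{k+1}/h_k\quad(1\le k\le N-1),\qquad \eps_0=\eps_N=0.
\]
Equation \eqref{eq:Hitchin} says that $R_{h_k}=\eps_k-\eps_{k-1}$. Hence $e=\lambda^{-1}\sum_k\eps_k$, and away from the zeros of $\gamma_k$ we have the \textbf{Toda system}
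\begin{equation}\label{eq:Toda}
 \Delta\log\eps_k=2\eps_k-\eps_{k-1}-\eps_{k+1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:degree}
 \int_X\eps_k=\pi\deg(L_1\oplus\dots\oplus L_k).
\end{equation}
If all the $\gamma_k$ are isomorphisms, the solution is $\eps_k=k(N-k)\lambda$, and $e$ is constant.

\section{Monotonicity in real rank at most two}\label{sec:ranktwo}

\subsection{Reduction to $\SO_0(2,m)$}

A maximal representation has compact centralizer and stabilizes a maximal subdomain $\mathcal T$ of tube type \cite{BIW}. Accordingly, its Higgs bundle reduces to the stabilizer of $\mathcal T$ \cite{BGR}. The same is then true of the whole ray, and all the harmonic maps along the ray take values in $\mathcal T$.

If $n\le2$, then $\mathcal T$ is the symmetric space of $\SO_0(2,m)$ for some $m$. After passing to a finite unramified cover of $X$, the action on $\mathcal T$ lifts to $\SO_0(2,m)$. It therefore suffices to treat this group.

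We recall the description in \cite[\S2]{CTT}. After passing to a further double cover if necessary, a conformal maximal $\SO_0(2,m)$-Higgs bundle has the form
\[
 E=K\oplus\mathcal O\oplus K^{-1}\oplus W,\qquad
 K\xrightarrow{\;1\;}\mathcal O\xrightarrow{\;1\;}K^{-1}
 \xrightarrow{\;\beta\;}W\xrightarrow{\;Q(\beta,\cdot)\;}K .
\]
Here $(W,Q)$ is a holomorphic orthogonal bundle, $\beta\in H^0(W\otimes K^2)$, and the arrows are the components of $\Phi$.

The harmonic metric has the form $\operatorname{diag}(a^{-1},1,a,H)$, where $a|dz|^2$ is a conformal metric and $H$ is compatible with $Q$. Compatibility means that $Q(v,w)=H(v,\kappa w)$ for an antilinear isometric involution $\kappa$, which is then parallel. Put $b=|\beta|_H^2/a$. Equation \eqref{eq:Hitchin} becomes
\begin{equation}\label{eq:ranktwo}
 \Delta\log a=a-b,\qquad
 H(R_Hw,w)=\frac{|Q(\beta,w)|^2-|H(w,\beta)|^2}{a},
\end{equation}
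and $e=2(a+b)/\lambda$.

Conjugation by $\operatorname{diag}(t,1,t^{-1},\mathrm{id}_W)$ turns $t\Phi$ into the field of the same form with $\beta$ replaced by $t^2\beta$. It is enough to compare the parameters $1$ and $t>1$. We put $c=t^4>1$ and use primes for the solution at $t$. Thus $b'=c|\beta|^2_{H'}/a'$.

\subsection{Comparison of two solutions}

The first lemma is the known nonpositivity of the curvature of maximal surfaces in pseudo-hyperbolic space; see \cite{LabourieToulisse}.

\begin{lemma}\label{lem:ba}
We have $b\le a$.
\end{lemma}

\begin{proof}
Where $\beta\ne0$, the Bochner inequality and $|Q(\beta,\beta)|\le|\beta|_H^2$ give
\[
 \Delta\log|\beta|_H^2\ge-\frac{H(R_H\beta,\beta)}{|\beta|_H^2}\ge0 .
\]
Since $b/a=|\beta|_H^2/a^2$, it follows that $\Delta\log(b/a)\ge2(b-a)$. Evaluate this at a maximum point of $b/a$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $(a,H)$ and $(a',H')$ solve \eqref{eq:ranktwo} for $\beta$ and $\sqrt c\,\beta$ respectively, where $c>1$. Then
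\[
 a'\ge a\qquad\text{and}\qquad a'b'\ge ab .
\]
\end{proposition}

\begin{proof}
We use induction on the rank of $W$. Define $s$ by $H'(v,w)=H(sv,w)$. Both metrics are compatible with $Q$, so $\kappa s\kappa=s^{-1}$. Let $\Lambda\ge1$ be the maximum over $X$ of the eigenvalues of $s$, with $\Lambda=1$ if $W=0$. Then
\begin{equation}\label{eq:ab}
 c\Lambda^{-1}ab\le a'b'\le c\Lambda\,ab .
\end{equation}

Put $\mu=\max(a/a')$ and $\mu'=\max(a'/a)$. At a maximum point of $a/a'$, equations \eqref{eq:ranktwo} and \eqref{eq:ab} give
\[
 a(1-\mu^{-1})\le b-b'\le b(1-c\mu/\Lambda).
\]
If $\mu>1$, Lemma~\ref{lem:ba} turns this into $\mu^2\le\Lambda/c$. Similarly, at a maximum point of $a'/a$ we get $a(\mu'-1)\le b(c\Lambda/\mu'-1)$. Therefore
\begin{equation}\label{eq:mu}
 \mu\le\max\{1,\sqrt{\Lambda/c}\},\qquad \mu'\le\sqrt{c\Lambda}.
\end{equation}
If $\Lambda\le c$, the proposition follows from \eqref{eq:ab} and \eqref{eq:mu}.

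Suppose that $\Lambda>c$, and put $\Lambda_0=\sqrt{c\Lambda}$, so that $1<\Lambda_0<\Lambda$. Let $w$ be an $H$-unit eigenvector of $s$ with eigenvalue $\nu>\Lambda_0$. We have $H(R_{H'}w,w)=\nu^{-1}H'(R_{H'}w,w)$ and $H'(w,\beta)=\nu H(w,\beta)$. So \eqref{eq:ranktwo} gives
\begin{equation}\label{eq:negative}
 H\bigl((R_{H'}-R_H)w,w\bigr)
 =\frac{|Q(\beta,w)|^2}{a}\Bigl(\frac{ca}{\nu a'}-1\Bigr)
 +\frac{|H(w,\beta)|^2}{a}\Bigl(1-\frac{c\nu a}{a'}\Bigr).
\end{equation}
By \eqref{eq:mu}, both $c\mu$ and $\mu'$ are at most $\Lambda_0$. Hence both brackets in \eqref{eq:negative} are strictly negative.

We now use an integration by parts of the kind introduced in \cite{UhlenbeckYau}. Let $\chi$ be a smooth nondecreasing function which vanishes on $(0,\Lambda_0]$ and is positive on $(\Lambda_0,\infty)$. We have
\[
 R_{H'}-R_H=-\partial_{\bar z}\bigl(s^{-1}(\partial_{\bar z}s)^\star\bigr).
\]
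In an $H$-unitary eigenbasis of $s$ at a point, with eigenvalues $\nu_i$, one has $(\partial_{\bar z}\chi(s))_{ij}=\chi_{ij}\,(\partial_{\bar z}s)_{ij}$. Here $\chi_{ij}\ge0$ is the divided difference of $\chi$ at $\nu_i,\nu_j$. Consequently
\[
 \int_X\tr\bigl(\chi(s)(R_{H'}-R_H)\bigr)
 =\int_X\sum_{i,j}\chi_{ij}\,\nu_j^{-1}\,|(\partial_{\bar z}s)_{ij}|^2\ge0 .
\]
By \eqref{eq:negative}, the integrand on the left is nonpositive. So both integrands vanish. This means that $\chi(s)$ is holomorphic, and that $Q(\beta,w)=H(w,\beta)=0$ for every $w$ in its image $U$.

Being holomorphic and self-adjoint, $\chi(s)$ is parallel. Thus $U$ is a nonzero parallel subbundle. So is $\kappa U$, which is the sum of the eigenspaces of $s$ with eigenvalue less than $\Lambda_0^{-1}$. The splitting
\[
 W=(U\oplus\kappa U)\oplus W_1,\qquad W_1=(U\oplus\kappa U)^\perp,
\]
is holomorphic, and it is orthogonal for $H$, $H'$ and $Q$. Moreover $\beta$ takes values in $W_1$. Restricting to $W_1$ gives two solutions of \eqref{eq:ranktwo} with the same functions $a,b,a',b'$. The induction hypothesis completes the proof.
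\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Put $u=\log(a/a')$. By Proposition~\ref{prop:compare}, $u\le0$ and $b'\ge be^u$. Hence
\[
 \Delta u=(a-a')-(b-b')\ge(a'+b)(e^u-1)\ge(a'+b)\,u .
\]
By the strong maximum principle, either $u\equiv0$ or $u<0$ everywhere. In the first case \eqref{eq:ranktwo} gives $b=b'$, so the two energy densities coincide. In the second case $b\le a<a'$, and
\[
 (a'+b')-(a+b)\ge(a'-a)\Bigl(1-\frac b{a'}\Bigr)>0 .
\]
This proves Theorem~\ref{thm:main}(i).\qed

\section{A Schwarz lemma for the Toda system}\label{sec:schwarz}

\subsection{The model solutions}

Fix integers $m_1,\dots,m_{N-1}\ge0$. Define $\alpha_1=0$ and $\alpha_{k+1}=\alpha_k+m_k+1$.

\begin{lemma}\label{lem:model}
There is a solution $(\hat\eps_k)$ of \eqref{eq:Toda} on $\D\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item $|z|^{-2m_k}\hat\eps_k$ extends to a smooth positive function on $\D$.
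\item $\hat\eps_k\to\infty$ as $|z|\to1$.
\item If $m_k=0$, then
\[
 \hat\eps_k(0)=\prod_{i<k}\frac{\alpha_{k+1}-\alpha_i}{\alpha_k-\alpha_i}\;
 \prod_{j>k+1}\frac{\alpha_j-\alpha_k}{\alpha_j-\alpha_{k+1}} .
\]
\end{enumerate}
\end{lemma}

Determinantal solutions of the Toda system are classical; see \cite{Kostant}, and \cite{LinWeiYe} for a singular source in the plane. We give the proof because we need positivity on the whole disc and the exact value at the origin.

\begin{proof}
Let $v_1,\dots,v_N$ be the standard basis of $\R^N$. Define $J$ by $Jv_i=-\alpha_iv_i+v_{i+1}$, with $v_{N+1}=0$. Let $D_k(y)$ be the coefficient of $v_{N-k+1}\wedge\dots\wedge v_N$ in $e^{yJ}(v_1\wedge\dots\wedge v_k)$. In particular $D_0=1$ and $D_N=e^{-y\sum_i\alpha_i}$.

The derivation induced by $J$ on $\bigwedge^k\R^N$ has nonnegative off-diagonal entries in the standard basis. Its positive off-diagonal entries connect $v_1\wedge\dots\wedge v_k$ to $v_{N-k+1}\wedge\dots\wedge v_N$, and every such path has $k(N-k)$ steps. Therefore
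\begin{equation}\label{eq:Dpositive}
 D_k(y)>0\quad(y>0),\qquad D_k(y)\sim c_k\,y^{k(N-k)}\quad(y\to0),
\end{equation}
for some $c_k>0$.

Put $F=D_1$. Its Laplace transform is $\prod_i(\xi+\alpha_i)^{-1}$, so
\[
 F(y)=\sum_ie^{-\alpha_iy}\prod_{j\ne i}(\alpha_j-\alpha_i)^{-1}.
\]
We have $F^{(i+j)}=v_N^TJ^ie^{yJ}J^jv_1$. The vectors $J^jv_1$ are related to the $v_{j+1}$ by a unitriangular matrix, and likewise the covectors $v_N^TJ^i$ to the $v_{N-i}^T$. Hence
\[
 D_k=(-1)^{k(k-1)/2}\det\bigl(F^{(i+j)}\bigr)_{0\le i,j<k}.
\]
The Desnanot--Jacobi identity now gives
\begin{equation}\label{eq:Jacobi}
 (\log D_k)''=-D_{k-1}D_{k+1}/D_k^2,\qquad 1\le k\le N-1.
\end{equation}
By the Cauchy--Binet formula, $D_k$ is a polynomial in $e^{-y}$ whose term of lowest degree is
\begin{equation}\label{eq:lowest}
 C_k\,e^{-(\alpha_1+\dots+\alpha_k)y},\qquad
 C_k=\prod_{i\le k<j}(\alpha_j-\alpha_i)^{-1}.
\end{equation}

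Set $y=-\log|z|^2$ and
\[
 \hat\eps_k=|z|^{-2}\,D_{k-1}D_{k+1}/D_k^2,\qquad 1\le k\le N-1 .
\]
On functions of $y$ we have $\Delta=|z|^{-2}\partial_y^2$. So \eqref{eq:Jacobi} reads $\Delta\log D_k=-\hat\eps_k$, and this also holds for $k=0,N$ with $\hat\eps_0=\hat\eps_N=0$. Equation \eqref{eq:Toda} follows. Property (i) follows from \eqref{eq:Dpositive} and \eqref{eq:lowest}. Property (ii) holds because $\hat\eps_k$ is asymptotic to a positive multiple of $y^{-2}$ as $y\to0$. Finally, if $m_k=0$ then $\hat\eps_k(0)=C_{k-1}C_{k+1}/C_k^2$, which is the product in (iii).
\end{proof}

\subsection{The comparison}

\begin{proposition}[Schwarz lemma]\label{prop:schwarz}
Let $\eps_k=|f_k|^2e^{u_k}$, where $u_k$ is smooth on $\D$ and $f_k\not\equiv0$ is holomorphic on $\D$ and vanishes at $0$ to order at least $m_k$. Suppose that $(\eps_k)$ solves \eqref{eq:Toda} away from the zeros. Then $\eps_k\le\hat\eps_k$ on $\D$ for every $k$.
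\end{proposition}

For $N=2$ this is Nehari's extension of the Schwarz lemma \cite{Nehari}, with a single prescribed zero. On closed surfaces, Dai and Li compare solutions of Toda systems by a maximum principle for cooperative systems \cite[\S3]{DaiLi}. We use the same sign structure.

\begin{proof}
It suffices to treat the solutions $r^2\eps_k(rz)$ with $r<1$, so we may assume that each $\eps_k$ is bounded. Put
\[
 w_k=\log(\eps_k/\hat\eps_k),\qquad d_k=(\eps_k-\hat\eps_k)^+,\qquad d_0=d_N=0 .
\]
By Lemma~\ref{lem:model}(i), $w_k$ is the sum of $\log|f_k/z^{m_k}|^2$ and a smooth function. It is therefore smooth except at isolated points, where it tends to $-\infty$. By Lemma~\ref{lem:model}(ii), the continuous function $w_k^+$ has compact support in $\D$.

Kato's inequality and \eqref{eq:Toda} give, in the sense of distributions,
\[
 \Delta w_k^+\ge\mathbf 1_{\{w_k>0\}}\,\Delta w_k\ge2d_k-d_{k-1}-d_{k+1}.
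\]
Multiply by $k(N-k)$ and sum over $k$. The second difference of $k(N-k)$ is $-2$, so
\[
 \Delta\sum_kk(N-k)\,w_k^+\ge2\sum_kd_k\ge0 .
\]
A nonnegative subharmonic function with compact support vanishes. Hence $w_k\le0$ for every $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero}}

Lift the chain to $\D$ so that $p$ corresponds to $0$. Then $\lambda(0)=1$. Apply Proposition~\ref{prop:schwarz} with $N=2n$, $m_k=0$ for $k$ odd and $m_k=m$ for $k$ even. With $M=m+2$, the exponents are
\[
 \alpha_{2l+1}=lM,\qquad\alpha_{2l+2}=lM+1,\qquad 0\le l\le n-1 .
\]
The terms $\eps_k(0)$ with $k$ even vanish. For $k=2l+1$, Lemma~\ref{lem:model}(iii) gives
\[
 \hat\eps_{2l+1}(0)=P_l\,P_{n-1-l},\qquad P_l:=\prod_{j=1}^l\frac{jM+1}{jM-1}.
\]
Therefore
\begin{equation}\label{eq:exactbound}
 e(p)\le\sum_{l=0}^{n-1}P_l\,P_{n-1-l}.
\end{equation}

The function $x\mapsto\log\frac{1+x}{1-x}$ is strictly convex on $[0,1)$ and vanishes at $0$. Since $M>2$, it follows that
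\[
 \frac{jM+1}{jM-1}<\Bigl(\frac{2j+1}{2j-1}\Bigr)^{2/M}.
\]
Hence $P_l\le(2l+1)^{2/M}$, with strict inequality for $l\ge1$. Since $n\ge2$ and $(2l+1)(2n-2l-1)\le n^2$, each of the $n$ terms in \eqref{eq:exactbound} is strictly less than $n^{4/M}$.\qed

\section{Failure in every real rank $n\ge3$}\label{sec:failure}

\subsection{A family of maximal Higgs bundles}

Let $n=2\ell+1\ge3$ be odd, and fix a square root $K^{1/2}$. Let $L$ be a line bundle of degree $d>0$ with nonzero sections
\[
 \sigma\in H^0(K^2L^{-1}),\qquad\tau\in H^0(K^2L^{-2}).
\]
Put $W=W_0\oplus\dots\oplus W_{n-1}$ with $W_j=L^{\ell-j}$. Let $Q$ be the orthogonal structure which pairs $W_j$ with $W_{n-1-j}$. Define
\[
 E=L_1\oplus\dots\oplus L_{2n},\qquad
 L_{2j+1}=W_jK^{1/2},\qquad L_{2j+2}=W_jK^{-1/2}.
\]
For $u,v\in\R$, let $\Psi_{u,v}$ be the Higgs field whose only components are
\[
 1:L_{2j+1}\to L_{2j+2}K,\qquad
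 u\sigma:L_{2j+2}\to L_{2j+3}K,\qquad
 v\tau:L_{2j+2}\to L_{2j+5}K,
\]
whenever the indices are in range. We set $\Phi=\Psi_{1,1}$.

With $V=W\otimes K^{1/2}$, the form $Q$ identifies $E$ with $V\oplus V^*$. The component $V\to V^*\otimes K$ of $\Psi_{u,v}$ is $Q$ itself. The component $V^*\to V\otimes K$ is symmetric, because the shifts $j\mapsto j+1$ and $j\mapsto j+2$ are self-adjoint for $Q$. So $(E,\Psi_{u,v})$ is a nilpotent $\Sp(2n,\R)$-Higgs bundle. It is maximal, since $\deg V=n(g-1)$. The orthogonal bundle $(W,Q)$ is its \textbf{Cayley partner}.

Write $\delta_k=\deg(L_1\oplus\dots\oplus L_k)$. Summing the degrees gives
\begin{equation}\label{eq:heads}
 \delta_{2j}=d\,j(n-j),\qquad
 \delta_{2j+1}=\tfrac12(\delta_{2j}+\delta_{2j+2})+g-1 .
\end{equation}

\begin{lemma}\label{lem:stable}
If $u\ne0$, then $(E,\Psi_{u,v})$ is stable. The Higgs bundle $(E,\Psi_{0,1})$ is the sum of two stable chains of degree zero, of lengths $n+1$ and $n-1$, and each of them is a symplectic subbundle. The mean value of its energy density is
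\begin{equation}\label{eq:mean}
 n+\frac{d\,n(n^2-1)}{6(g-1)} .
\end{equation}
\end{lemma}

\begin{proof}
If $u\ne0$, then $\Psi_{u,v}$ is strictly lower triangular with no subdiagonal entry identically zero. It is therefore a single Jordan block at the generic point. A saturated subsheaf is determined by its generic fibre, so the only proper nonzero saturated invariant subsheaves are the tails $L_{k+1}\oplus\dots\oplus L_{2n}$, $0<k<2n$. These have degree $-\delta_k$, which is negative by \eqref{eq:heads}. This proves stability.

For $(u,v)=(0,1)$, the summands with $j$ even form one chain, and those with $j$ odd form another. The involution $j\mapsto n-1-j$ preserves parity, so both chains are symplectic subbundles, and both have degree zero. Their lengths are $2r$, with $r=\ell+1$ and $r=\ell$. Their partial degrees are given by \eqref{eq:heads} with $(n,d)$ replaced by $(r,2d)$. So both are stable, by the preceding argument.

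For the chain of length $2r$, the partial degrees add up to $4d\binom{r+1}{3}+r(g-1)$. By \eqref{eq:degree}, its energy density has mean value $r+\frac{4d}{g-1}\binom{r+1}{3}$. Adding the two values and using $\binom{\ell+2}3+\binom{\ell+1}3=n(n^2-1)/24$ gives \eqref{eq:mean}.
\end{proof}

\subsection{The two ends of the ray}

Let a diagonal automorphism of $E$ act on $L_k$ by $t^{-\omega_k}$. Conjugation by it multiplies a component $L_k\to L_{k'}K$ by $t^{\omega_k-\omega_{k'}}$, and it is symplectic if $\omega_k+\omega_{2n+1-k}=0$. We use the two choices
\[
 \omega_k=k-n-\tfrac12
 \qquad\text{and}\qquad
 \omega_{2j+1}=j-\tfrac n2,\quad\omega_{2j+2}=j+1-\tfrac n2 .
\]
They give, respectively,
\begin{equation}\label{eq:scaling}
 (E,t\Phi)\simeq(E,\Psi_{1,t^{-2}})
 \qquad\text{and}\qquad
 (E,t\Phi)\simeq(E,\Psi_{t,1}).
\end{equation}

\begin{lemma}\label{lem:limits}
Uniformly on $X$,
\[
 \lim_{t\to0}e_t=e_0:=e_{(E,\Psi_{0,1})},\qquad
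 \lim_{t\to\infty}e_t=e_\infty:=e_{(E,\Psi_{1,0})}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be $\Psi_{0,1}$ or $\Psi_{1,0}$. By Lemma~\ref{lem:stable}, $(E,\Psi)$ is a sum of pairwise non-isomorphic stable symplectic Higgs bundles. It therefore has a harmonic metric $h$ compatible with the symplectic form.

For $\Psi_{u,v}$ near $\Psi$, we look for a harmonic metric $he^\xi$, where $\xi$ is an $h$-self-adjoint section of $\mathfrak{sp}(E)$. After conjugation by $e^{\xi/2}$, equation \eqref{eq:Hitchin} takes values in the same bundle as $\xi$. Its linearization at $(\Psi,0)$ is self-adjoint and elliptic. Its quadratic form is a constant multiple of $\|\bar\partial\xi\|^2+\|[\Psi,\xi]\|^2$.

An element of the kernel is an endomorphism of $(E,\Psi)$, so it is a scalar on each stable summand. Since it lies in $\mathfrak{sp}(E)$ and the summands are symplectic, it is zero. The implicit function theorem in H\"older spaces now gives harmonic metrics depending continuously on $(u,v)$ near $(0,1)$ and near $(1,0)$. The lemma follows from \eqref{eq:scaling}.
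\end{proof}

The bundle $(E,\Psi_{1,0})$ is a stable chain with $\gamma_2=\gamma_4=\dots=\gamma_{2n-2}=\sigma$. By Proposition~\ref{prop:zero},
\begin{equation}\label{eq:einfty}
 e_\infty(p)<n^{1+4/(m+2)}\qquad\text{if $\sigma$ vanishes at $p$ to order at least $m\ge1$.}
\end{equation}
On the other hand, $e_0$ does not depend on $\sigma$.

\subsection{Proof of Theorem~\ref{thm:symplectic}}

For (i), take $L=K$ and $\tau=1$, so that $\sigma$ is a holomorphic $1$-form. All maps in the two chains of $\Psi_{0,1}$ are isomorphisms. Hence $e_0$ is constant, and \eqref{eq:mean} with $d=2g-2$ gives
\[
 e_0\equiv n+\frac{n(n^2-1)}3=\frac{n(n^2+2)}3 .
\]
Since $p$ is a Weierstrass point, some nonzero $\sigma\in H^0(K)$ vanishes at $p$ to order at least $g$. Lemmas~\ref{lem:stable} and \ref{lem:limits}, together with \eqref{eq:einfty}, prove (i). Note that $n^2<n(n^2+2)/3$ for $n\ge3$, so \eqref{eq:drop} holds.

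For (ii) we use the following theorem of Garc\'ia-Prada, Gothen and Mundet i Riera \cite{GGM}. For $n\ge3$, the moduli space of maximal $\Sp(2n,\R)$-Higgs bundles consists of $2^{2g}$ Hitchin components and $2^{2g+1}$ other components. The latter correspond bijectively to the pairs
\[
 (w_1,w_2)\in H^1(X,\mathbb Z/2)\times H^2(X,\mathbb Z/2)
\]
through the Stiefel--Whitney classes of the Cayley partner.

First let $n=3$. Part (i) gives an example with $d=2g-2$. To obtain one with $d$ odd, choose $x\in X$ and take $L=K(-x)$. Let $\tau$ be a nonzero section of $K^2L^{-2}=\mathcal O(2x)$. Since $g\ge3$, the mean value \eqref{eq:mean} is
\[
 11-\frac4{g-1}\ge9 .
\]
Choose $p$ with $e_0(p)\ge9$. The space $H^0(K^2L^{-1})=H^0(K(x))$ has dimension $g\ge3$, so it contains a nonzero $\sigma$ vanishing at $p$ to order at least two. By \eqref{eq:einfty}, $e_\infty(p)<9\le e_0(p)$.

Now let $n\ge3$ be arbitrary. Take either of these two examples and tensor it with a line bundle $I$ satisfying $I^2\simeq\mathcal O$. Then add $n-3$ copies of the uniformizing chain. The result is a nilpotent maximal polystable $\Sp(2n,\R)$-Higgs bundle. These operations increase $e_t$ by the constant $n-3$, so \eqref{eq:drop} still holds. The Cayley partner becomes
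\[
 \bigl(IL\oplus(IL)^{-1}\bigr)\oplus I\oplus\mathcal O^{\oplus(n-3)},
\]
which has $w_1=w_1(I)$ and $w_2=d\bmod2$. Thus every pair $(w_1,w_2)$ occurs.

None of these Higgs bundles lies in a Hitchin component. Indeed, the only nilpotent point of a Hitchin component is fixed by the $\C^*$-action \cite{Hitchin1992}, and $e_t$ is independent of $t$ at a fixed point. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Take the $\Sp(6,\R)$-Higgs bundle of Theorem~\ref{thm:symplectic}(i) and add $n-3$ copies of the uniformizing chain. This gives a nilpotent maximal polystable $\Sp(2n,\R)$-Higgs bundle satisfying \eqref{eq:drop}, for every $n\ge3$ and every $X$.

Let $G$ have real rank $n\ge3$. A maximal tube type subdomain of its symmetric space is the tube domain of a Jordan algebra $\mathrm{Herm}_n(\mathbb F)$. Here $\mathbb F$ is $\R$, $\C$ or $\mathbb H$, or the octonions when $n=3$ \cite{FK}. The inclusion $\mathrm{Herm}_n(\R)\subset\mathrm{Herm}_n(\mathbb F)$ embeds the Siegel upper half-space holomorphically and totally geodesically, and the image contains a maximal polydisc. Such an embedding is tight, and it takes maximal representations to maximal representations \cite{BIWtight,Hamlet}.

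The corresponding map of Lie algebras integrates to a homomorphism $\Sp(2n,\R)\to G$, because $G$ is adjoint and $\Sp(2n,\C)$ is simply connected. Extension of the structure group commutes with the $\C^*$-action and preserves nilpotency. It composes each harmonic map with the totally geodesic embedding. Since the Siegel space is irreducible, this embedding is a homothety. So $e_t$ is multiplied by a positive constant, and \eqref{eq:drop} is preserved.\qed

\begin{remark}
The failure is not confined to the nilpotent cone. In Theorem~\ref{thm:symplectic}(i), fix $t<t'$ with $e_t(p)>e_{t'}(p)$. The harmonic metric depends continuously on a stable Higgs bundle. So the same inequality holds on a nonempty open set of maximal $\Sp(2n,\R)$-Higgs bundles.
\end{remark}

\subsection{Conjecture 10.3 of \cite{LiSurvey}}\label{sec:Li}

This conjecture predicts that the energy density of a stable Higgs bundle is everywhere at least that of $\lim_{t\to0}[(E,t\Phi)]$. Hu disproved it for $\mathrm{SL}(n,\C)$, $n\ge3$ \cite{Hu}.

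Let $(E,\Phi)$ be as in Theorem~\ref{thm:symplectic}(i). For every $T>0$, the bundle $(E,T\Phi)$ is stable and maximal. By \eqref{eq:scaling}, its limit at zero is $(E,\Psi_{0,1})$. For all large $T$,
\[
 e_{(E,T\Phi)}(p)<n^2<\frac3n\,e_{(E,\Psi_{0,1})}(p).
\]
Thus the conjecture fails for maximal representations on every Riemann surface of genus at least two, and by a factor which is unbounded in the rank.

\end{document}
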